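\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tp}{\tilde{p}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\lip}{lip}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Linear volume growth and fundamental groups]{On fundamental groups under nonnegative Ricci curvature and linear volume growth: a short proof}
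\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Navarro, Pan, and Zhu showed that if an open $n$-manifold has nonnegative Ricci curvature and linear volume growth, then its fundamental group is virtually $\Z^k$ with $k\le n-1$, and is finite when the Ricci curvature is positive. We give a short proof of both theorems. A volume estimate in polar coordinates shows that the fundamental group has bounded orbits on the factor of the universal cover that contains no line. The argument of Cheeger and Gromoll for closed manifolds then applies. The proof uses no asymptotic cones, no RCD spaces, and no prior knowledge of finite generation or virtual nilpotency.
\end{abstract}

\maketitle

\tableofcontents

\parskip=4pt plus 0.5pt

\section{Introduction}\label{sec:intro}

By a theorem of Calabi \cite{Calabi75} and Yau \cite{Yau76}, the volume of balls in an open (complete, connected, and noncompact) manifold with $\Ric\ge 0$ cannot grow more slowly than the radius. This paper concerns the borderline case, whose geometry was described by Sormani \cite{Sor98,Sor00a}.

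\begin{defn}\label{def:linear}
An open manifold $(M,p)$ with $\Ric\ge0$ has \emph{linear volume growth} if $\limsup_{r\to\infty}\vol B_r(p)/r<\infty$. Equivalently, there is a constant $V$ such that
$$\vol B_r(p)\le Vr\quad\text{for all } r\ge 1.$$
\end{defn}

A closed manifold with $\Ric\ge0$ has a virtually abelian fundamental group, as Cheeger--Gromoll \cite{CG71} deduced from their splitting theorem. For open manifolds, Wei \cite{Wei88} showed that this fails, and Bru\`e--Naber--Semola \cite{BNS25} showed that even finite generation can fail. Under linear volume growth, Sormani \cite{Sor00b} established finite generation, and Navarro--Pan--Zhu \cite{NPZ24} obtained the two theorems below. Our purpose is to give a short proof of them.

\begin{mainthm}[\cite{NPZ24}]\label{thm:A}
Let $M^n$ be an open manifold of linear volume growth with $\Ric\ge0$. Then some finite index subgroup of $\pi_1(M)$ is isomorphic to $\Z^k$, with $0\le k\le n-1$.
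\end{mainthm}

\begin{mainthm}[\cite{NPZ24,HH25}]\label{thm:B}
Let $M^n$ be as in Theorem \ref{thm:A}. Suppose that $\Ric>0$ everywhere, or merely at one point. Then $\pi_1(M)$ is a finite group.
\end{mainthm}

\begin{rems}
We comment on the existing proofs.\\
(1) The proof in \cite{NPZ24} starts from Sormani's theorems and Gromov's polynomial growth theorem. It determines the asymptotic cones of a tower of $\Z$-covers by induction, using the equivariant theory of \cite{Pan23} and a rigidity theorem for RCD spaces. Theorem \ref{thm:A} then comes from Pan's work on escape rates \cite{Pan21}, and Theorem \ref{thm:B} from Anderson's work on area-minimizing hypersurfaces \cite{And90}.\\
(2) Huang--Huang \cite{HH25} showed that the universal cover splits off $\R^k$, which gives the one-point version of Theorem \ref{thm:B}. Their argument takes the description of asymptotic cones in \cite{NPZ24} as an input.\\
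(3) In \cite{NPZ26}, Navarro--Pan--Zhu replaced linear volume growth by sublinear diameter growth and slow relative volume growth, again working with asymptotic cones and RCD spaces. We do not treat that generalization, nor the variant of Theorem \ref{thm:A} for RCD spaces noted in \cite{NPZ24}.
\end{rems}

We now describe our approach, which uses none of the theorems in these remarks. By the splitting theorem, the universal cover is a product $\tM=\R^m\times N$, where $N$ contains no line, and $\pi_1(M)$ acts on each factor. When $M$ is closed, Cheeger--Gromoll show that $N$ is compact. The rest of their argument needs only the following weaker property.

\begin{thm}[Bounded Orbit Theorem]\label{thm:bounded}
Let $M$ be as in Theorem \ref{thm:A}, and write $\tM=\R^m\times N$, where $N$ contains no line. Then the orbits of $\pi_1(M)$ in $N$ are bounded.
\end{thm}

This statement can also be extracted from \cite{HH25}; our contribution is a direct proof. Its analytic ingredient concerns functions of the following kind.

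\begin{defn}\label{def:busemann}
A function $b$ on a pointed manifold $(M,p)$ is \emph{of Busemann type} if it is $1$-Lipschitz, $b(p)=0$, $|\nabla b|=1$ almost everywhere, and $\Delta b\ge0$ in the sense of distributions.
\end{defn}

\begin{prop}[Slab Estimates]\label{prop:slab}
Let $(M,p)$ and $V$ be as in Definition \ref{def:linear}, and let $b$ be a function of Busemann type on $(M,p)$.\\
(1) For every $s>0$, we have $\vol\{|b|<s\}\le 4Vs$.\\
(2) Fix $\epsilon\in(0,1)$. There are Borel functions $F_R\colon M\to[0,\infty)$, $R\ge1$, with
$$F_R=0\ \text{ on } B_{\epsilon R}(p),\qquad \lim_{R\to\infty}\frac1R\int_M F_R=0,$$
and the following property. If $c\colon[0,t]\to M$ is a unit speed geodesic, not necessarily minimal, with $c(0)=p$, $t<4R$, and $|b(c(t))|\le\epsilon R$, then
$$\max_{[0,t]}|b\circ c|\le \epsilon R+\int_0^t F_R(c(s))\,ds.$$
\end{prop}

To see how Theorem \ref{thm:bounded} follows, suppose for simplicity that $m=0$ and that an orbit is unbounded. Call the $1$-neighborhood of this orbit the \emph{core}. By linear volume growth, the core occupies a fraction at least of order $1/R$ of a ball of radius $R$. Since there is no line, a long minimal geodesic that meets the core reaches its cut point within a bounded time. Each minimal geodesic from the base point therefore sees only a bounded length of the distant core. Many geodesics are thus needed to cover the core: they sweep out a definite fraction of the ball. However, Proposition \ref{prop:slab} says that almost all of these geodesics stay in the slab $\{|b|<2\epsilon R\}$, which occupies a fraction only of order $\epsilon$. This is a contradiction.

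\begin{rem}
Several ideas below are borrowed. Testing $\Delta b\ge0$ against a cutoff function is in the spirit of \cite{Yau76}. Sormani \cite{Sor00a} discovered that under linear volume growth a Busemann function almost splits the manifold far from the base point. Proposition \ref{prop:slab}(2) is an integral form of this phenomenon, and we prove it by the harmonic replacement method of Cheeger--Colding \cite{CC96}. It plays the role that the convexity of tubes around an orbit plays in the limit spaces of \cite[Section 4]{NPZ24}. Lemma \ref{lem:jacobian} is modeled on the segment inequality of \cite{CC96}, and the orbit counting follows Anderson \cite{And90}. The step that we have not seen elsewhere is the use of cut points (Lemma \ref{lem:cut}) to connect these large scale estimates with lines in $\tM$ itself.
\end{rem}

\noindent\textbf{Organization of the paper.} Section \ref{sec:pre} states the classical results that we use. In Section \ref{sec:orbits}, we prove Theorems \ref{thm:bounded}, \ref{thm:A}, and \ref{thm:B}, assuming Proposition \ref{prop:slab}. That proposition is proved in Section \ref{sec:slab}.

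\section{Preliminaries}\label{sec:pre}

\subsection{Comparison geometry}

Let $(X,x)$ be a complete $n$-manifold with $\Ric\ge0$. Balls and neighborhoods $B_r(\cdot)$ are open. For a unit vector $\theta\in T_xX$, let $c_\theta(t)=\exp_x(t\theta)$, and let $\tau(\theta)\in(0,\infty]$ be the cut time of $c_\theta$. In polar coordinates, the volume measure is $J(t,\theta)\,dt\,d\theta$ on $\{0<t<\tau(\theta)\}$. Bishop's inequality states that
\begin{equation}\label{eq:bishop}
J(t,\theta)\le (t/s)^{n-1}J(s,\theta)\quad\text{for } 0<s\le t<\tau(\theta).
\end{equation}
We also use the following standard facts (see \cite[Chapter 7]{Petersen}):\\
$\bullet$ (Bishop--Gromov) $\vol B_r(x)\le (r/s)^n\vol B_s(x)$ for $0<s\le r$.\\
$\bullet$ (Laplacian comparison) For a nonempty closed set $S\subseteq X$, we have $\Delta d(\cdot,S)\le (n-1)/d(\cdot,S)$ on $X\setminus S$ in the barrier sense, and hence in the sense of distributions. This reduces to the case of a point, since the distance to a nearest point of $S$ touches $d(\cdot,S)$ from above.\\
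$\bullet$ (Bochner) A harmonic function $h$ satisfies $\Delta|\nabla h|^2\ge 2|\Hess h|^2$.

Lastly, we need cutoff functions with controlled Laplacian.

\begin{lem}[{\cite[Theorem 6.33]{CC96}}]\label{lem:cutoff}
For every $r>0$, there is a smooth function $\varphi_r\colon X\to[0,1]$ with compact support in $B_{2r}(x)$ such that $\varphi_r=1$ on $B_r(x)$ and $|\Delta\varphi_r|\le C(n)r^{-2}$.
\end{lem}

\subsection{Splitting and Euclidean isometries}

\begin{thm}[Cheeger--Gromoll \cite{CG71}]\label{thm:split}
A complete manifold with $\Ric\ge0$ is isometric to a product $\R^m\times N$, where $N$ is complete, has $\Ric\ge0$, and contains no line. The isometry group of this product is $\Isom(\R^m)\times\Isom(N)$.
\end{thm}

\begin{thm}[Bieberbach; see {\cite[Section 5.4]{Ratcliffe}}]\label{thm:bieberbach}
Every discrete subgroup of $\Isom(\R^m)$ has a finite index subgroup isomorphic to $\Z^k$, with $k\le m$, which acts as a lattice of translations on some $k$-dimensional affine subspace.
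\end{thm}

\subsection{Counting orbit points}

Let $(M^n,p)$ be complete with $\Ric\ge0$, and let $\pi\colon(\tM,\tp)\to(M,p)$ be its Riemannian universal cover, with covering group $\Gamma=\pi_1(M,p)$. For $r>0$, consider the finite set
$$\Gamma(r)=\{\gamma\in\Gamma\mid d(\gamma\tp,\tp)<r\}.$$

\begin{lem}\label{lem:count}
Let $r,s>0$.\\
(1) Every Borel function $f\ge0$ on $M$ satisfies $\int_{B_r(\tp)}f\circ\pi\le\#\Gamma(2r)\int_Mf$.\\
(2) $\#\Gamma(r)\le(1+2r/s)^n\,\#\Gamma(s)$.
\end{lem}

\begin{proof}
(1) If $\tilde x$ and $\gamma\tilde x$ both lie in $B_r(\tp)$, then $\gamma\in\Gamma(2r)$. So each point of $M$ has at most $\#\Gamma(2r)$ preimages in $B_r(\tp)$.

(2) Choose a maximal subset of $\Gamma(r)\tp$ whose points have mutual distances at least $s$. The balls of radius $s/2$ around these points are disjoint, lie in $B_{r+s/2}(\tp)$, and have the same volume as $B_{s/2}(\tp)$. By Bishop--Gromov, there are at most $(1+2r/s)^n$ of them. The concentric balls of radius $s$ cover $\Gamma(r)\tp$, and each contains exactly $\#\Gamma(s)$ points of $\Gamma\tp$.
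\end{proof}

\section{Bounded orbits on the factor without lines}\label{sec:orbits}

Throughout this section, $(M^n,p)$ and $V$ are as in Definition \ref{def:linear}, and we assume Proposition \ref{prop:slab}. Using Theorem \ref{thm:split}, we write $\tM=\R^m\times N$ and $\tp=(0,o)$. Let $G$ be the image of $\Gamma$ in $\Isom(N)$. We define the \emph{core} as
$$\core=\R^m\times B_1(Go)\subseteq\tM.$$
It contains $B_1(\tp)$, and it is invariant under both $\Gamma$ and $\{\mathrm{id}\}\times G$.

In Sections \ref{subsec:busemann}--\ref{subsec:bounded}, we suppose that $Go$ is unbounded and derive a contradiction. Section \ref{subsec:pi1} contains the consequences for $\pi_1(M)$.

\subsection{An invariant function of Busemann type}\label{subsec:busemann}

\begin{lem}\label{lem:noline}
For every $a>0$, there is $\ell(a)>0$ such that no minimal geodesic in $N$ of length at least $2\ell(a)$ has its midpoint in $B_a(Go)$.
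\end{lem}

\begin{proof}
Otherwise, there are minimal geodesics with lengths tending to infinity and midpoints in $B_a(Go)$. We move their midpoints into $B_a(o)$ by elements of $G$. A subsequence then converges to a line in $N$, which is impossible.
\end{proof}

\begin{lem}\label{lem:b}
There is a function $b$ of Busemann type on $(M,p)$ with $|b\circ\pi|\le1$ on $\core$.
\end{lem}

\begin{proof}
Since $N$ is unbounded, it contains arbitrarily long minimal geodesics. Hence by Lemma \ref{lem:noline}, the closed $G$-invariant sets $S_i=N\setminus B_i(Go)$, $i=1,2,\dots$, are nonempty. The functions
$$\beta_i=d(o,S_i)-d(\cdot,S_i)$$
are $1$-Lipschitz, $G$-invariant, and zero on $Go$. A subsequence converges locally uniformly to a function $\beta$ with the same properties.

On compact sets, $d(\cdot,S_i)\to\infty$ uniformly, so Laplacian comparison gives $\Delta\beta\ge0$. Fix $y\in N$ and $r>0$. Moving from $y$ along a shortest path to $S_i$ shows that $\max_{\overline{B_r}(y)}\beta_i=\beta_i(y)+r$ for all large $i$. The same identity then holds for $\beta$, so $|\nabla\beta|=1$ wherever $\beta$ is differentiable.

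Thus $(z,y)\mapsto\beta(y)$ is a $\Gamma$-invariant function of Busemann type on $(\tM,\tp)$, with absolute value at most $1$ on $\core$. It descends to the required function on $M$.
\end{proof}

\subsection{Geodesics that end in the core}\label{subsec:geodesics}

Let $\ell=\ell(1)$, and fix $\epsilon\in(0,1)$. Since $Go$ is unbounded, there are arbitrarily large numbers $R$ such that $d(o,go)=3R$ for some $g\in G$. We take such $R$ and $g$ with $R\ge\max\{2,\ell,1/\epsilon\}$, and set
$$E=\core\cap B_R\big((0,go)\big).$$
We shall bound $\vol E$ using polar coordinates centered at $\tp$. For a unit vector $\theta\in T_{\tp}\tM$, let
$$I_\theta=\{t\in(0,\tau(\theta))\mid c_\theta(t)\in E\}.$$
By the triangle inequality, $I_\theta\subseteq(2R,4R)$.

\begin{lem}\label{lem:cut}
Every $t\in I_\theta$ satisfies $t<\tau(\theta)\le t+2\ell$. In particular, $I_\theta$ has measure at most $2\ell$.
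\end{lem}

\begin{proof}
Write $c_\theta(t)=(z,y)$. Then $y\in B_1(Go)$ and $d(o,y)>2R>t/2$. So the $N$-component of $c_\theta$ has constant speed greater than $1/2$. Suppose that $\tau(\theta)>t+2\ell$. Since $t>2R\ge2\ell$, the geodesic $c_\theta$ is minimal on $[t-2\ell,t+2\ell]$. Its $N$-component on this interval is then a minimal geodesic of length greater than $2\ell$ with midpoint $y$. This contradicts Lemma \ref{lem:noline}.
\end{proof}

Let $b$ be the function from Lemma \ref{lem:b}, and let $F_R$ be given by Proposition \ref{prop:slab}(2). On $M$, we define
$$f=\mathbf 1_{\{|b|<2\epsilon R\}}+\epsilon^{-n}F_R.$$

\begin{lem}\label{lem:jacobian}
Every $t\in I_\theta$ satisfies
$$R\,J(t,\theta)\le4^{n-1}\int_0^t f(\pi(c_\theta(s)))\,J(s,\theta)\,ds.$$
\end{lem}

\begin{proof}
The geodesic $c=\pi\circ c_\theta|_{[0,t]}$ starts at $p$ and has length $t\in(2R,4R)$. Since $c_\theta(t)\in\core$, we have $|b(c(t))|\le1\le\epsilon R$.

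\textit{Case 1.} $\max|b\circ c|<2\epsilon R$. For $s\in[R,2R]$, we have $f(c(s))\ge1$, and $J(t,\theta)\le4^{n-1}J(s,\theta)$ by \eqref{eq:bishop}. Integrating over $[R,2R]$ gives the claim.

\textit{Case 2.} $\max|b\circ c|\ge2\epsilon R$. As $F_R(c(s))=0$ for $s<\epsilon R$, Proposition \ref{prop:slab}(2) gives
$$\epsilon R\le\int_{\epsilon R}^tF_R(c(s))\,ds.$$
For $s\in[\epsilon R,t]$, we have $J(t,\theta)\le(4/\epsilon)^{n-1}J(s,\theta)$ by \eqref{eq:bishop}. Therefore
$$\epsilon R\,J(t,\theta)\le(4/\epsilon)^{n-1}\int_{\epsilon R}^tF_R(c(s))\,J(s,\theta)\,ds.$$
Dividing by $\epsilon$ gives the claim.
\end{proof}

\subsection{Proof of the Bounded Orbit Theorem}\label{subsec:bounded}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Suppose that $Go$ is unbounded, and keep the notation above. By Lemmas \ref{lem:cut} and \ref{lem:jacobian}, for every $\theta$,
$$R\int_{I_\theta}J(t,\theta)\,dt\le2\ell\cdot4^{n-1}\int_0^{\min\{\tau(\theta),4R\}}f(\pi(c_\theta(s)))\,J(s,\theta)\,ds.$$
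We integrate over $\theta$ and apply both parts of Lemma \ref{lem:count} to obtain
\begin{equation}\label{eq:upper}
R\vol E\le2\ell\cdot4^{n-1}\int_{B_{4R}(\tp)}f\circ\pi\le 2\ell\cdot4^{n-1}\,\#\Gamma(8R)\int_Mf\le C_0\,\#\Gamma(R/2)\int_Mf,
\end{equation}
where $C_0=2\ell\cdot4^{n-1}\cdot33^n$ depends on neither $\epsilon$ nor $R$.

For a lower bound, note that the isometry $(\mathrm{id},g)$ maps $\core\cap B_R(\tp)$ onto $E$. Each point of $B_1(p)$ has a lift in $B_1(\tp)$. The images of this lift under $\Gamma(R/2)$ are distinct, and they lie in $\core\cap B_R(\tp)$ because $R\ge2$. Hence
\begin{equation}\label{eq:lower}
\vol E=\vol(\core\cap B_R(\tp))\ge\#\Gamma(R/2)\cdot\vol B_1(p).
\end{equation}

Combining \eqref{eq:upper}, \eqref{eq:lower}, and Proposition \ref{prop:slab}(1), we get
$$\vol B_1(p)\le\frac{C_0}{R}\int_Mf\le C_0\left(8V\epsilon+\frac{\epsilon^{-n}}{R}\int_MF_R\right).$$
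Letting $R\to\infty$ through the admissible values, with $\epsilon$ fixed, yields $\vol B_1(p)\le8C_0V\epsilon$. This is false for small $\epsilon$. Thus $Go$ is bounded, and so is every other orbit.
\end{proof}

\subsection{Consequences for fundamental groups}\label{subsec:pi1}

The remaining argument is that of \cite{CG71}. Let $\rho\colon\Gamma\to\Isom(\R^m)$ be the action on the Euclidean factor.

\begin{lem}\label{lem:proper}
The homomorphism $\rho$ has finite kernel and discrete image.
\end{lem}

\begin{proof}
By Theorem \ref{thm:bounded}, $Go\subseteq B_D(o)$ for some $D$. So every $\gamma\in\Gamma$ with $|\rho(\gamma)(0)|<1$ belongs to the finite set $\Gamma(D+1)$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\Lambda\cong\Z^k$ be the finite index subgroup of $\rho(\Gamma)$ given by Theorem \ref{thm:bieberbach}, so that $k\le m\le n$. If $k=n$, then $\tM=\R^n$ and $\Gamma$ contains a lattice of translations, which would make $M$ compact. Hence $k\le n-1$.

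The group $\Gamma'=\rho^{-1}(\Lambda)$ has finite index in $\Gamma$. It is finitely generated, since $K=\ker\rho$ is finite and $\Gamma'/K\cong\Z^k$. The conjugacy class in $\Gamma'$ of any $\gamma\in\Gamma'$ lies in the finite set $\gamma K$, so the centralizer of $\gamma$ has finite index. Intersecting the centralizers of finitely many generators, we see that the center $Z$ of $\Gamma'$ has finite index. Thus $Z$ is a finitely generated abelian group. It has rank $k$, because $\rho$ maps it with finite kernel onto a finite index subgroup of $\Lambda$. Therefore $Z$, and hence $\Gamma$, contains $\Z^k$ with finite index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
At every point of $\R^m\times N$, the Ricci curvature vanishes in the directions tangent to $\R^m$. So $m=0$, and $\Gamma=\ker\rho$ is finite by Lemma \ref{lem:proper}.
\end{proof}

\section{Slab estimates for functions of Busemann type}\label{sec:slab}

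It remains to prove Proposition \ref{prop:slab}. In this section we work only on $M$, and we abbreviate $B_r=B_r(p)$. As a nonnegative distribution, $\mu=\Delta b$ is a Radon measure, and
\begin{equation}\label{eq:parts}
\int_M\psi\,d\mu=-\int_M\langle\nabla\psi,\nabla b\rangle
\end{equation}
for every compactly supported Lipschitz function $\psi$.

\subsection{Mass of the Laplacian and volume of slabs}

For $r\ge1$, let $\chi_r\colon M\to[0,1]$ be a $(1/r)$-Lipschitz function that equals $1$ on $B_r$ and $0$ outside $B_{2r}$. Linear volume growth gives $\int_M|\nabla\chi_r|\le2V$. Taking $\psi=\chi_r$ in \eqref{eq:parts} and letting $r\to\infty$, we find
\begin{equation}\label{eq:mass}
\mu(M)\le2V<\infty.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:slab}(1)]
Let $\eta=\min\{\max\{b+s,0\},2s\}$. Then $0\le\eta\le2s$, and $\langle\nabla\eta,\nabla b\rangle=\mathbf 1_{\{|b|<s\}}$ almost everywhere. Taking $\psi=\chi_r\eta$ in \eqref{eq:parts} gives
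$$\int_{\{|b|<s\}}\chi_r=-\int_M\chi_r\eta\,d\mu-\int_M\eta\,\langle\nabla\chi_r,\nabla b\rangle\le2s\cdot2V.$$
Now let $r\to\infty$.
\end{proof}

\subsection{Harmonic replacement on annuli}

Fix $\epsilon\in(0,1)$. Below, $o(\cdot)$ refers to $R\to\infty$ with $\epsilon$ fixed. For $R\ge1$, consider the annuli
$$A=B_{8R}\setminus\overline{B_{\epsilon R/4}},\qquad A'=B_{4R}\setminus B_{\epsilon R}.$$
Both have volume at most $8VR$.

\begin{lem}\label{lem:harmonic}
On $A$, we can write $b=h-u$, where $h$ is harmonic and
$$\int_A|\nabla u|=o(R),\qquad\int_{A'}|\Hess h|=o(1).$$
\end{lem}

\begin{proof}
Since $A$ is a bounded open subset of an open manifold, there is a harmonic function $h$ on $A$ with $u=h-b\in H_0^1(A)$. We have $|b|\le8R$ on $A$, so the weak maximum principle gives $|h|\le8R$, and hence $|u|\le16R$. By truncation, $u$ is an $H^1$-limit of Lipschitz functions $u_j$ with compact support in $A$ and $|u_j|\le16R$. Using $\int_A\langle\nabla u,\nabla h\rangle=0$ and \eqref{eq:parts}, we obtain
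$$\int_A|\nabla u|^2=-\int_A\langle\nabla u,\nabla b\rangle=\lim_{j\to\infty}\int_Au_j\,d\mu\le16R\cdot\mu(M\setminus B_{\epsilon R/4})=o(R),$$
where the last step follows from \eqref{eq:mass}. By Cauchy--Schwarz, $\int_A|\nabla u|=o(R)$. Since $|\nabla b|=1$ almost everywhere, we also have
$$\int_A\big||\nabla h|^2-1\big|\le\int_A\big(2|\nabla u|+|\nabla u|^2\big)=o(R).$$

Let $\varphi=\varphi_{4R}-\varphi_{\epsilon R/2}$, where the cutoff functions of Lemma \ref{lem:cutoff} are centered at $p$. Then $\varphi\ge0$ has compact support in $A$, equals $1$ on $A'$, and satisfies $|\Delta\varphi|\le5C(n)(\epsilon R)^{-2}$. Bochner's inequality gives
$$2\int_{A'}|\Hess h|^2\le\int_A\varphi\,\Delta\big(|\nabla h|^2-1\big)=\int_A\big(|\nabla h|^2-1\big)\Delta\varphi=o(1/R).$$
By Cauchy--Schwarz again, $\int_{A'}|\Hess h|=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slab}(2)]
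The function $u=h-b$ is locally Lipschitz on $A$. Its pointwise Lipschitz constant $\lip u(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$ is a Borel function that equals $|\nabla u|$ almost everywhere. We define
$$F_R=\lip u+4R\,|\Hess h|\ \text{ on } A',\qquad F_R=0\ \text{ on } M\setminus A'.$$
Then $F_R=0$ on $B_{\epsilon R}$, and $\int_MF_R=o(R)$ by Lemma \ref{lem:harmonic}.

Let $c\colon[0,t]\to M$ be a geodesic as in the statement. We may assume that $\max|b\circ c|>\epsilon R$. Since $|b\circ c|\le\epsilon R$ at both ends of $[0,t]$, the maximum is attained in an interval $[s_1,s_2]$ on which $|b\circ c|\ge\epsilon R$ and for which
$$b(c(s_1))=b(c(s_2))\in\{\epsilon R,-\epsilon R\}.$$
On this interval, $\epsilon R\le|b(c(s))|\le d(p,c(s))<4R$, so $c(s)\in A'$.

For a function $w$ on $[s_1,s_2]$, let $Lw$ be the affine function that agrees with $w$ at the endpoints. Then
$$|w-Lw|\le\int_{s_1}^{s_2}|w'|\ \text{ if $w$ is Lipschitz},\qquad|w-Lw|\le(s_2-s_1)\int_{s_1}^{s_2}|w''|\ \text{ if $w$ is $C^2$}.$$
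The first bound holds because each value of $Lw$ lies between $w(s_1)$ and $w(s_2)$. The second holds because $(w-Lw)'$ vanishes somewhere.

We apply the first bound to $u\circ c$, for which $|(u\circ c)'|\le(\lip u)\circ c$ almost everywhere. We apply the second to $h\circ c$, for which $(h\circ c)''=\Hess h(c',c')$. Since $b=h-u$ and $s_2-s_1<4R$, this gives
$$|b\circ c-L(b\circ c)|\le\int_{s_1}^{s_2}F_R(c(s))\,ds\quad\text{on }[s_1,s_2].$$
As $L(b\circ c)$ is the constant $\epsilon R$ or $-\epsilon R$, the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And90} M.~T. Anderson, \emph{On the topology of complete manifolds of nonnegative Ricci curvature}, Topology \textbf{29} (1990), 41--55.

\bibitem{BNS25} E.~Bru\`e, A.~Naber, and D.~Semola, \emph{Fundamental groups and the Milnor conjecture}, Ann. of Math. (2) \textbf{201} (2025), 225--289.

\bibitem{Calabi75} E.~Calabi, \emph{On manifolds with non-negative Ricci curvature II}, Notices Amer. Math. Soc. \textbf{22} (1975), A205.

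\bibitem{CC96} J.~Cheeger and T.~H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. (2) \textbf{144} (1996), 189--237.

\bibitem{CG71} J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem{HH25} H.~Huang and X.-T. Huang, \emph{Splitting and slow volume growth for open manifolds with nonnegative Ricci curvature}, arXiv:2510.22708 (2025).

\bibitem{NPZ24} D.~Navarro, J.~Pan, and X.~Zhu, \emph{On the topology of manifolds with nonnegative Ricci curvature and linear volume growth}, arXiv:2410.15488 (2024).

\bibitem{NPZ26} D.~Navarro, J.~Pan, and X.~Zhu, \emph{Complete manifolds with nonnegative Ricci curvature and slow relative volume growth}, arXiv:2604.14537 (2026).

\bibitem{Pan21} J.~Pan, \emph{On the escape rate of geodesic loops in an open manifold with nonnegative Ricci curvature}, Geom. Topol. \textbf{25} (2021), 1059--1085.

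\bibitem{Pan23} J.~Pan, \emph{Nonnegative Ricci curvature, nilpotency, and Hausdorff dimension}, arXiv:2309.01147 (2023).

\bibitem{Petersen} P.~Petersen, \emph{Riemannian Geometry}, 3rd ed., Graduate Texts in Mathematics 171, Springer, 2016.

\bibitem{Ratcliffe} J.~G. Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, 2nd ed., Graduate Texts in Mathematics 149, Springer, 2006.

\bibitem{Sor98} C.~Sormani, \emph{Busemann functions on manifolds with lower bounds on Ricci curvature and minimal volume growth}, J. Differential Geom. \textbf{48} (1998), 557--585.

\bibitem{Sor00a} C.~Sormani, \emph{The almost rigidity of manifolds with lower bounds on Ricci curvature and minimal volume growth}, Comm. Anal. Geom. \textbf{8} (2000), 159--212.

\bibitem{Sor00b} C.~Sormani, \emph{Nonnegative Ricci curvature, small linear diameter growth and finite generation of fundamental groups}, J. Differential Geom. \textbf{54} (2000), 547--559.

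\bibitem{Wei88} G.~Wei, \emph{Examples of complete manifolds of positive Ricci curvature with nilpotent isometry groups}, Bull. Amer. Math. Soc. (N.S.) \textbf{19} (1988), 311--313.

\bibitem{Yau76} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. \textbf{25} (1976), 659--670.

\end{thebibliography}

\end{document}
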